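\documentclass[leqno]{article}
\usepackage{latexsym,amsmath,amsfonts,amssymb,amsthm}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\a{\alpha}
\def\d{\delta}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bs{\backslash}
\def\qed{\hfill$\Box$\bigskip}
\def\nd{\noindent Proof. }
\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{rem}[equation]{Remark}
\begin{document}

\centerline{\Large\textbf{A short proof of the topological minimality}}
\smallskip
\centerline{\Large\textbf{of two almost orthogonal planes}}

\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large\textbf{Abstract.}}

\bigskip

In this article we give a short proof of X.~Liang's theorem that two almost
orthogonal planes in $\R^4$ form a topological minimal set. We count the points
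of an arbitrary competitor in the fibers of three linear maps, and conclude by
an elementary quadratic inequality. No existence, regularity or uniqueness
theorem for minimal sets is used. The proof also gives an explicit angle,
$\arccos\frac15$.

\section{Introduction}

To call a set minimal, one has to say with which sets its measure is compared.
Almgren compares a set with its Lipschitz deformations. Liang \cite{topo}
introduced a larger class of competitors, described by the homology of the
complement. Here are her definitions, in the dimensions that concern us.

\begin{defn}[Topological competitors]\label{comp}
Let $E,F\subset\R^4$ be closed. We call $F$ a topological competitor of $E$
when some ball $B$ has the two following properties:

1) $F\bs B=E\bs B$;

2) every Euclidean circle in $\R^4\bs(B\cup E)$ whose class in
$H_1(\R^4\bs E;\Z)$ is non-zero also has a non-zero class in
$H_1(\R^4\bs F;\Z)$.
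\end{defn}

\begin{defn}[Topological minimal sets]
A closed set $E\subset\R^4$ of locally finite $H^2$ measure is topologically
minimal when $H^2(E\bs F)\le H^2(F\bs E)$ for all its topological
competitors $F$.
\end{defn}

The relative position of two planes $P^1,P^2$ through the origin is given by
their characteristic angles $0\le\a_1\le\a_2\le\frac\pi2$. The cosines of these
angles are the singular values of the scalar product on $P^1\times P^2$. Thus
there are orthonormal bases $(u_1,u_2)$ of $P^1$ and $(v_1,v_2)$ of $P^2$ with
\be\label{bases}
\langle u_1,v_1\rangle=\cos\a_1,\quad \langle u_2,v_2\rangle=\cos\a_2,\quad
\langle u_1,v_2\rangle=\langle u_2,v_1\rangle=0.
\ee
The paper \cite{topo} culminates in its Theorem 5.1, which states that
$P^1\cup P^2$ is topologically minimal whenever $\a_1\ge\theta$, for some
unspecified $\theta<\frac\pi2$. We prove it with a value for $\theta$.

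\begin{thm}[Topological minimality of two almost orthogonal planes]\label{main}
Let $P^1,P^2\subset\R^4$ be planes with characteristic angles
$\a_2\ge\a_1\ge\arccos\frac15$. Then $P^1\cup P^2$ is a topological minimal
cone.
\end{thm}

The proof in \cite{topo} follows the one given in \cite{2p} for Almgren
minimality, and the same plan is used in \cite{md} in higher dimensions. We know
of no other proof. It argues by contradiction along a sequence of angles
tending to $\frac\pi2$. It needs an existence theorem for minimizers, their
$C^1$ regularity, a uniqueness theorem for the orthogonal union, a stopping time
argument and harmonic extensions. None of these appears below. In particular the
existence theorems of \cite[Section 4]{topo} are neither used nor reproved. We
only rely on four textbook facts about sets of finite measure, stated in
Subsection 2.1.

Here is the idea. Let $p$ be the projection on $P^1$ along $P^2$, and $q$ the
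projection on $P^2$ along $P^1$. Identify both planes with $\C$, and set
$s=p+q$. A competitor must meet the fibers of $p$, $q$ and $s$ over the
punctured unit disc. Give a point the weight 2 if it is alone in its fiber, and
the weight 1 otherwise, so that each fiber weighs at least 2. Homology shows
that, almost everywhere, a point can be alone for both $p$ and $s$ (or both $q$
and $s$) only if the two Jacobians do not have the same sign. This restriction
suffices to bound a combination of the weighted Jacobians by the area element.

For orthogonal planes, adding the areas of two projections is a known argument;
see \cite[Lemma 5.2]{Mo84} and \cite[Proposition 5.13]{topo}. Controlling the
overlaps of a competitor through homology goes back, in this setting, to Liang's
work on $Y\times Y$ \cite{YXY}, which builds on paired calibrations \cite{LM}.
The closest method to ours is that of Huang, Liang and Zhang \cite{HLZ} for
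products of simplex cones. They attach a projection to every non-zero
$\Z_2$-combination of the basic cycles, and combine these projections through a
quadratic identity. Sums of projected areas are also used for currents modulo 2
by Liu \cite{Liu}. What we add is the weighted count for $p,q,p+q$ and the sign
restriction. These work with the integer classes of Definition \ref{comp}, which
are not required to survive modulo 2.

Section 2 contains the preliminaries and the quadratic inequality. Theorem
\ref{main} is proved in Section 3.

\section{Notations and preliminaries}

We write $B(z,r)$ for an open ball, and $|Y|$ for the outer Lebesgue measure of
a subset $Y$ of $\C$ or $\R^4$. A surface is an embedded 2-dimensional $C^1$
submanifold of $\R^4$ with finite area. Homology has coefficients in $\Z$.

Let $f:\R^4\to\C$ be $\R$-linear, and let $T$ be a plane, oriented by an
orthonormal basis $(u,v)$. There are unique $f^+,f^-\in\C$ such that
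$f(t_1u+t_2v)=f^+\zeta+f^-\bar\zeta$, where $\zeta=t_1+it_2$. The Jacobian and
the energy of $f$ on $T$ are
\be\label{Je}
J_f=|f^+|^2-|f^-|^2,\qquad
e_f=\tfrac12\big(|f(u)|^2+|f(v)|^2\big)=|f^+|^2+|f^-|^2.
\ee
The numbers $e_f$, $|J_f|$ and the products $J_fJ_g$ depend only on the
unoriented plane $T$.

\subsection{Sets of finite measure}

Let $K\subset\R^4$ be a Borel set with $H^2(K)<\infty$.

\medskip

(A) \emph{Decomposition} \cite[15.6 and 15.21]{Ma}. The set $K$ is a disjoint
union of Borel sets $R$ and $N$, where $N$ is purely unrectifiable and $R$ is a
countable disjoint union of Borel subsets of surfaces. At a point of $R$, we
compute $J_f$ and $e_f$ on the tangent plane of the corresponding surface.

(B) \emph{Besicovitch--Federer theorem} \cite[18.1]{Ma}. The orthogonal
projection of $N$ on almost every plane has area zero. Hence, if $f:\R^4\to\C$
is linear and onto, then $|f\circ\rho\,(N)|=0$ for almost every
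$\rho\in SO(4)$.

(C) \emph{Area formula} \cite[3.2.20]{Fe}. For linear $f:\R^4\to\C$ and Borel
$m\ge0$,
$$\int_R m\,|J_f|\,dH^2=\int_\C\ \sum_{z\in R\cap f^{-1}(w)}m(z)\ dw.$$

(D) \emph{Density} \cite[6.2]{Ma}. If $X$ is Borel and $H^2(X)<\infty$, then
$H^2(X\cap B(z,r))=o(r^2)$ as $r\to0$, for $H^2$-almost every $z\notin X$.

\subsection{An estimate for three Jacobians}

\begin{lem}\label{alg}
Let $p,q:\R^4\to\C$ be linear, $s=p+q$, $0\le c\le\frac15$, and fix a plane
$T$. Let $m_p,m_q,m_s\in\{1,2\}$ be such that, for $f\in\{p,q\}$,
\be\label{hyp} m_f=m_s=2\ \Longrightarrow\ J_fJ_s\le0.\ee
Then
\be\label{point}
\frac{1-c}2\big(m_p|J_p|+m_q|J_q|\big)+c\,m_s|J_s|\ \le\ (1-c)(e_p+e_q)+c\,e_s.
\ee
\end{lem}

\nd If $m_s=1$ or $J_s=0$, it is enough to use $|J_f|\le e_f$. So let $m_s=2$,
and orient $T$ so that $J_s>0$. For $f\in\{p,q\}$ we have
$$m_f|J_f|\le 2e_f-|f^+|^2.$$
Indeed, if $m_f=1$, this holds because $|J_f|$ and $|f^+|^2$ are both at most
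$e_f$. If $m_f=2$, then $J_f\le0$ by (\ref{hyp}), and $2|J_f|=2e_f-4|f^+|^2$.
Moreover $s^+=p^++q^+$, so
$$2J_s\le e_s+|s^+|^2\le e_s+2|p^+|^2+2|q^+|^2.$$
The left side of (\ref{point}) minus the right side is therefore at most
$$\Big(2c-\frac{1-c}2\Big)\big(|p^+|^2+|q^+|^2\big),$$
which is not positive since $c\le\frac15$.\qed

\section{Minimality of the union of two planes}

Let $P^1,P^2$ be as in Theorem \ref{main}, so that $P^1\cap P^2=\{0\}$. Set
$E=P^1\cup P^2$, and let $F$ be a topological competitor of $E$. The ball in
Definition \ref{comp} can be enlarged, and $E$ is a cone, so after a dilation
we may take $B=B(0,1)$. Set $K=F\cap B$. It suffices to show that
\be\label{goal} H^2(K)\ge2\pi=H^2(E\cap B),\ee
because subtracting $H^2(E\cap F\cap B)$ then gives
$H^2(F\bs E)\ge H^2(E\bs F)$. We may assume that $H^2(K)<\infty$, and we write
$K=R\cup N$ as in (A).

A pair of linear maps $p,q:\R^4\to\C$ will be called \emph{adapted} if $p$ is
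an isometry on $P^1$ and vanishes on $P^2$, while $q$ is an isometry on $P^2$
and vanishes on $P^1$. We will deduce (\ref{goal}) from the next proposition.

\begin{pro}\label{energy}
For every adapted pair $(p,q)$ and every $c\in[0,\frac15]$,
\be\label{en}\int_R\big[(1-c)(e_p+e_q)+c\,e_{p+q}\big]\,dH^2\ge2\pi.\ee
\end{pro}

Its proof takes the next two subsections. Fix an adapted pair and set $s=p+q$.

\subsection{Three families of discs}

We identify $\R^4$ with $\C^2$ through $(p,q)$; this orients $\R^4$. Lengths and
balls still refer to the original Euclidean metric. For a linear surjection
$f:\R^4\to\C$, we orient $\ker f$ and its translates as follows: a basis
$(k_1,k_2)$ is positive when $(u,v,k_1,k_2)$ is a positive basis of $\R^4$,
where $f(u)=1$ and $f(v)=i$. For $f=p,q,s$ this is the complex orientation. Set
$$D_f(w)=f^{-1}(w)\cap\overline B(0,2),\qquad
\Omega=\partial B(0,2)\bs E\subset\R^4\bs F.$$

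Fix $\d\in(0,\frac12)$, and let $W=\{w\in\C:\d\le|w|\le1-\d\}$. In order to
apply (B) we will have to rotate our maps slightly. The compact set
$$F\cap\overline B(0,2)\bs B=E\cap\overline B(0,2)\bs B$$
is sent by $p$, $q$ and $s$ into $\{0\}\cup\{|w|\ge1\}$, which is at distance
$\d$ from $W$. Hence there is a path connected neighborhood $U$ of the identity
in $SO(4)$ such that, for $f\in\{p,q,s\}$, $\rho\in U$ and $w\in W$,
\be\label{inside}
D_{f\circ\rho}(w)\cap F\subset K\quad\mbox{and}\quad
\partial D_{f\circ\rho}(w)\subset\Omega.
\ee
Here $D_{f\circ\rho}(w)=\rho^{-1}(D_f(w))$ is a non-degenerate round disc,
since $f^{-1}(w)$ contains a point of $E$ of norm $|w|<1$.

\begin{lem}\label{classes}
For $f\in\{p,q,s\}$, the class $\gamma_f\in H_1(\R^4\bs F)$ of the oriented
circle $\partial D_{f\circ\rho}(w)$ does not depend on $(w,\rho)\in W\times U$.
The three classes are non-zero, and $\gamma_s=\gamma_p+\gamma_q$.
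\end{lem}

\nd The circles move continuously in $\Omega$ and $W\times U$ is path
connected. This gives the first claim, and lets us take $\rho=id$.

The set $\R^4\bs E=(\C\bs\{0\})^2$ deformation retracts radially onto $\Omega$.
So the winding numbers of $p$ and $q$ around $0$ give isomorphisms
$H_1(\Omega)\cong H_1(\R^4\bs E)\cong\Z^2$. On the complex line $f^{-1}(w)$,
each of $p,q$ is either the constant $w$, or a non-constant complex affine
function whose zero lies in $B$. The winding numbers along $\partial D_p(w)$,
$\partial D_q(w)$ and $\partial D_s(w)$ are thus $(0,1)$, $(1,0)$ and $(1,1)$.
The relation between the classes therefore holds in $H_1(\Omega)$, and hence in
$H_1(\R^4\bs F)$. Finally, these are Euclidean circles in $\R^4\bs(B\cup E)$
which are non-zero in $H_1(\R^4\bs E)$, so they are non-zero in
$H_1(\R^4\bs F)$ by Definition \ref{comp}.\qed

\subsection{Counting points in the fibers}

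By (B), there are $\rho\in U$, as close to the identity as we wish, such that
$|f\circ\rho\,(N)|=0$ for $f=p,q,s$. Fix one of them. In the next two lemmas we
write $p,q,s$ for the rotated maps $p\circ\rho$, $q\circ\rho$, $s\circ\rho$.
We still have $s=p+q$.

For $f\in\{p,q,s\}$, let $L_f$ be the set of $z\in R$ such that $f(z)\in W$
and $z$ is the only point of $K$ in its fiber $f^{-1}(f(z))$. This set is Borel:
$K$ is $\sigma$-compact, hence so is the set of values that $f$ takes at least
twice on $K$. Put $m_f=2$ on $L_f$ and $m_f=1$ on $R\bs L_f$.

\begin{lem}\label{count}
For $f\in\{p,q,s\}$ we have $\int_Rm_f|J_f|\,dH^2\ge2|W|$.
\end{lem}

\nd Let $w\in W\bs f(N)$. Since $\gamma_f\ne0$, the disc $D_f(w)$ meets $F$,
and so it meets $K$, by (\ref{inside}). The set $K\cap f^{-1}(w)$ is thus a
non-empty subset of $R$. Either it has at least two points, or it is a single
point of weight 2. We conclude by (C), since $|f(N)|=0$.\qed

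\begin{lem}\label{sign}
For $f\in\{p,q\}$ we have $J_fJ_s\le0$ at $H^2$-almost every point of
$L_f\cap L_s$.
\end{lem}

\nd The idea is that, near a point where $J_fJ_s>0$, both $\gamma_f$ and
$\gamma_s$ would be the class of one small loop around $K$.

Suppose that the lemma fails. Then one of the surfaces $M$ from (A) contains a
Borel set $A\subset L_f\cap L_s$, of positive measure, on which $J_fJ_s>0$. Let
$X=(K\cup M)\bs A$. By (D), we can choose $z\in A$ such that
\be\label{dens} H^2(X\cap B(z,r))=o(r^2).\ee
Orient $T=T_zM$ so that $J_f$ and $J_s$ are both positive on $T$.

For $g\in\{f,s\}$, let $\Delta_g$ be the closed unit disc of $\ker g$, centered
at $0$. The quotient map sends $\ker f$ and $\ker s$ isomorphically onto
$\R^4/T$, and by our orientation rule they induce the same orientation on it.
Hence $\partial\Delta_f$ and $\partial\Delta_s$ are homotopic in $\R^4\bs T$.
Let $\Sigma$ be the image of a smooth homotopy between them in $\R^4\bs T$.
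Choose $\Lambda\ge1$ and $\eta\in(0,\frac12)$ such that
$$\Sigma\subset B(0,\Lambda),\quad \mbox{dist}(\Sigma,T)>2\eta,\quad
g(B(0,\eta))\subset g(T\cap B(0,\tfrac14))\ \mbox{ for }g=f,s.$$
Let $r$ be small, so that in particular $B(z,2\Lambda r)\subset B$. We claim
that all points $\tau\in B(z,\eta r)$, except for a set of volume $o(r^4)$,
have the following properties:

\smallskip

1) $\tau+r\Sigma$ does not meet $F$;

2) for $g=f$ and for $g=s$, there is $z_g\in A\cap B(z,\frac r2)$ with
$g(z_g)=g(\tau)$.

\smallskip

For 1), the set $\tau+r\Sigma$ lies in $B(z,2\Lambda r)$, at distance more than
$\eta r$ from $z+T$. For small $r$ it therefore misses $M$, and it can meet $F$
only in $X_r=X\cap B(z,2\Lambda r)$. If it does, then $\tau$ belongs to the
difference set $X_r-r\Sigma$. Now $\Sigma$ is a Lipschitz image of a square, so
for $0<t\le r$ the set $r\Sigma$ is covered by $C(r/t)^2$ balls of radius $t$,
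where $C$ denotes constants depending only on $\Sigma$. It follows that
$|Y-r\Sigma|\le Cr^2(\mbox{diam}\,Y)^2$ whenever $\mbox{diam}\,Y\le r$. Summing
over fine coverings of $X_r$ and using (\ref{dens}), we get
$$|X_r-r\Sigma|\le Cr^2H^2(X_r)=o(r^4).$$

For 2), the map $g|_M$ is a diffeomorphism near $z$, with differential $g|_T$.
By the choice of $\eta$, we have
$g(B(z,\eta r))\subset g(M\cap B(z,\frac r2))$ for small $r$. So if $z_g$ does
not exist, then $g(\tau)\in g(X\cap B(z,\frac r2))$, a set of area $o(r^2)$ by
(\ref{dens}). By Fubini's theorem, such $\tau\in B(z,\eta r)$ fill a volume
$o(r^4)$. This proves the claim.

Take a small $r$ and a point $\tau$ satisfying 1) and 2). For $g\in\{f,s\}$ we
have $g(\tau)=g(z_g)\in W$ and $|z_g-\tau|<r$. The small disc $\tau+r\Delta_g$
therefore has $z_g$ in its relative interior, and it lies inside the large disc
$D_g(g(\tau))$. By (\ref{inside}), and because $z_g\in L_g$, the large disc
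meets $F$ only at $z_g$. So the annulus between the two boundaries misses $F$,
and $\tau+r\partial\Delta_g$ represents $\gamma_g$. By 1), the two small circles
are homotopic in $\R^4\bs F$, that is, $\gamma_f=\gamma_s$. But Lemma
\ref{classes} says that $\gamma_s-\gamma_f$ is one of $\gamma_p,\gamma_q$, and is
non-zero. This is a contradiction.\qed

\noindent Proof of Proposition \ref{energy}. By Lemma \ref{sign}, the rotated
maps and their weights satisfy (\ref{hyp}) almost everywhere on $R$. We
integrate (\ref{point}) over $R$ and apply Lemma \ref{count}:
$$\int_R\big[(1-c)(e_{p\circ\rho}+e_{q\circ\rho})+c\,e_{s\circ\rho}\big]\,dH^2
\ \ge\ \frac{1-c}2\cdot4|W|+c\cdot2|W|\ =\ 2|W|.$$
As $\rho$ tends to the identity, the integrand converges uniformly to that of
(\ref{en}). Then we let $\d\to0$, so that $|W|\to\pi$.\qed

\subsection{Conclusion}

\noindent Proof of Theorem \ref{main}. With the bases of (\ref{bases}), write
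$z=x_1u_1+x_2u_2+y_1v_1+y_2v_2$, and set $x=x_1+ix_2$ and $y=y_1+iy_2$. Both
$(x,y)$ and $(x,\bar y)$ are adapted pairs. Let $c=\cos\a_1\le\frac15$, and
consider the quadratic forms
\begin{align*}
Q_+(z)&=(1-c)(|x|^2+|y|^2)+c|x+y|^2=|x|^2+|y|^2+2c(x_1y_1+x_2y_2),\\
Q_-(z)&=(1-c)(|x|^2+|y|^2)+c|x+\bar y|^2=|x|^2+|y|^2+2c(x_1y_1-x_2y_2).
\end{align*}
Since $0\le\cos\a_2\le c$, there is $t\in[0,1]$ with $(2t-1)c=\cos\a_2$. By
(\ref{bases}),
\be\label{metric}
tQ_+(z)+(1-t)Q_-(z)=|x|^2+|y|^2+2x_1y_1\cos\a_1+2x_2y_2\cos\a_2=|z|^2.
\ee
If $(u,v)$ is an orthonormal basis of the tangent plane at a point of $R$, the
integrands in (\ref{en}) for our two pairs are $\frac12(Q_\pm(u)+Q_\pm(v))$. By
(\ref{metric}), their combination with coefficients $t$ and $1-t$ equals
$\frac12(|u|^2+|v|^2)=1$. Proposition \ref{energy} therefore gives
$2\pi\le H^2(R)\le H^2(K)$, which is (\ref{goal}).\qed

\begin{rem}
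The consequences drawn in \cite{topo} now hold with $\theta=\arccos\frac15$,
which is about $78.5^\circ$. By Corollary 3.17 and Proposition 3.23 of that
paper, the sets $P^1\cup P^2$ and $(P^1\cup P^2)\times\R^k$ are both
topologically minimal and Almgren minimal when $\a_1\ge\theta$.
\end{rem}

\begin{rem}
We do not claim that this angle is optimal. Lawlor \cite{La} showed that
minimality fails when $\a_1+\a_2<\frac{2\pi}3$, so no $\theta<\frac\pi3$ can
work. Morgan \cite{Mo93} conjectured that Almgren minimality holds whenever
$\a_1+\a_2\ge\frac{2\pi}3$. The argument above does not reach that bound.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Fe} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{HLZ} S. Huang, X. Liang and Z. Zhang, On the Almgren minimality of
products of simplex-skeleton cones, arXiv:2610.27845.

\bibitem{La} G. Lawlor, Pairs of planes which are not size-minimizing,
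\emph{Indiana Univ. Math. J.} 43 (1994).

\bibitem{LM} G. Lawlor and F. Morgan, Paired calibrations applied to soap films,
immiscible fluids, and surfaces or networks minimizing other norms,
\emph{Pacific J. Math.} 166 (1994).

\bibitem{2p} X. Liang, Almgren-minimality of unions of two almost orthogonal
planes in $\R^4$, arXiv:1103.1468.

\bibitem{topo} X. Liang, Topological minimal sets and their applications,
arXiv:1103.3871.

\bibitem{YXY} X. Liang, Almgren and topological minimality for the set
$Y\times Y$, arXiv:1203.0564.

\bibitem{md} X. Liang, On the topological minimality of unions of planes of
arbitrary dimension, arXiv:1312.3489.

\bibitem{Liu} Z. Liu, Area-minimizing submanifolds are not generically smooth,
except for geodesics, minimal surfaces, and minimal hypersurfaces,
arXiv:2607.24735.

\bibitem{Ma} P. Mattila, \emph{Geometry of sets and measures in Euclidean
spaces}, Cambridge University Press, 1995.

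\bibitem{Mo84} F. Morgan, Examples of unoriented area-minimizing surfaces,
\emph{Trans. Amer. Math. Soc.} 283 (1984).

\bibitem{Mo93} F. Morgan, Soap films and mathematics, \emph{Proc. Sympos. Pure
Math.} 54, Part 1 (1993).

\end{thebibliography}

\end{document}
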